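\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim*}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Questions*}{Questions}
\newtheorem*{FQuestions*}{Further Questions}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dgsp}{DgSp}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\rst}{{\restriction}}
\newcommand{\cat}{{}^\smallfrown}
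\newcommand{\leqT}{\leq_{\mathrm T}}
\newcommand{\geqT}{\geq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\pow}{\prod\nolimits_C}

\title{Cohesive powers of $\omega$: an optimal Tennenbaum-like theorem and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much information cohesive powers of computable copies of $\omega$ can carry. We compute a copy $\mc L$ of $\omega$ such that $\mc P''\geqT 0'''$ for every presentation $\mc P$ of every cohesive power of $\mc L$. We find the degree spectrum of each of these powers, and we show that, for every cohesive set, no computable linear order encodes more into the double-jump. We also classify the order-types of cohesive powers of computable copies of $\omega$, both over $\Delta_2$ cohesive sets and over arbitrary cohesive sets. These results answer several questions of Gonzalez and Shafer.
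\end{abstract}

\maketitle

\section{Introduction}

We study what can be encoded into cohesive powers of computable copies of $(\Nb;<)$. The \emph{cohesive power} $\pow\mc A$ of a computable structure $\mc A$, introduced by Dimitrov~\cite{Dim}, is a countable analog of an ultrapower. Its elements are represented by partial computable functions, and a cohesive set $C$ decides which of their properties hold almost everywhere. For the standard model of arithmetic, constructions of this kind are much older; see \cite{Ler,HW,Shav}. The cohesive powers of that structure are subject to Tennenbaum's theorem, so they have no computable presentations. Our concern is whether the order alone can force such behavior.

Write $\omega$, $\zeta$, and $\eta$ for the order-types of $\Nb$, $\Zb$, and $\Qb$, write $\omega^*$ for the reverse of $\omega$, and write $\bm\sigma$ for the shuffle sum. Regarding a set $X\subseteq\Nb\setminus\{0\}$ as a set of finite order-types, put
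\[
\lambda=\omega+\zeta\cdot\eta+\omega^*\qquad\text{and}\qquad \Sh(X)=\bm\sigma(X\cup\{\lambda\}).
\]
The usual copy of $\omega$ has only cohesive powers of type $\omega+\zeta\cdot\eta$. Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev~\cite{DHMSSV} showed that other computable copies behave differently, and Shafer extended their work as follows.

\begin{Theorem}[{\cite[Theorem~4.5]{Sha}}]\label{thm-Shafer}
If $X\subseteq\Nb\setminus\{0\}$ is a Boolean combination of $\Sigma_2$ sets, then some computable copy $\mc L$ of $\omega$ satisfies $\pow\mc L\cong\omega+\Sh(X)$ for all $\Delta_2$ cohesive sets $C$.
\end{Theorem}

These order-types all have computable copies. Gonzalez and Shafer obtained a Tennenbaum-like theorem by using an order that is far from being a copy of $\omega$.

\begin{Theorem}[{\cite[Theorem~4.3]{GS}}]\label{thm-GS}
Some computable linear order $\mc L$ has the property that $\mc P''$ has $\mathrm{PA}$-degree relative to $0''$ whenever $\mc P$ is a presentation of a cohesive power of $\mc L$.
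\end{Theorem}

They left the following questions open. We keep their numbering.

\begin{Questions*}\
\begin{itemize}
\item[(1)] Does Theorem~\ref{thm-Shafer} hold for all $\Pi_3$ sets $X$?
\item[(2)] Can a computable copy of $\omega$ have a cohesive power with no computable presentation? Can this happen over every cohesive set?
\item[(6)] Which degree spectra of linear orders are spectra of cohesive powers of linear orders?
\end{itemize}
\end{Questions*}

We answer all three. For a cohesive set $C$, let $T_C=\{e:C\subseteq^* W_e\}$. This set always computes $0''$, and it has degree $\bm 0''$ when $C$ is $\Delta_2$ (Lemma~\ref{lem-T}). Our main result is the following.

\begin{Theorem}\label{thm-main}
There is a computable copy $\mc L$ of $\omega$ such that, for every cohesive set $C$,
\[
\dgsp\Bigl(\pow\mc L\Bigr)=\{\deg_{\mathrm T}(Z): Z''\geqT T_C'\}.
\]
In particular, $\mc P''\geqT0'''$ for every presentation $\mc P$ of every cohesive power of $\mc L$. If $C$ is $\Delta_2$, then the spectrum is exactly $\{\bm d:\bm d''\geq\bm 0'''\}$.
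\end{Theorem}

This strengthens Theorem~\ref{thm-GS} both in the order-type of $\mc L$ and in the information encoded. By the relativized low basis theorem, the conclusion of Theorem~\ref{thm-GS} does not exclude a low$_3$ presentation, whereas ours excludes low$_n$ presentations for all $n$. Moreover, our bound is optimal for each individual $C$: the power over $C$ of any computable linear order has a presentation $\mc P$ with $\mc P'\leqT T_C$ (Proposition~\ref{prop-opt}).

The remaining sections proceed as follows. Section~\ref{sec-bak} explains how to carry out computable constructions inside a cohesive power of arithmetic. Section~\ref{sec-omega} gives a general method for converting linear orders into copies of $\omega$. Section~\ref{sec-ten} proves Theorem~\ref{thm-main} and answers Question~(1): the conclusion of Theorem~\ref{thm-Shafer} holds exactly for the $\Sigma_4$ sets, and its analog for arbitrary cohesive sets holds exactly for the $\Pi_3$ sets (Theorem~\ref{thm-shuffle}). Section~\ref{sec-delta} shows that the powers of computable copies of $\omega$ over $\Delta_2$ cohesive sets are exactly the orders $\omega+\sum_{q\in\Qb}F_q$, where the $F_q$ are uniformly $\Sigma_3$ non-empty intervals of $\Zb$ (Theorem~\ref{thm-delta}). Section~\ref{sec-all} shows that over arbitrary cohesive sets one obtains exactly the orders $\omega+\sum_{q\in\Qb}\mc B_q$, where the $\mc B_q$ are arbitrary non-empty countable linear orders, and that a single copy of $\omega$ yields them all (Theorem~\ref{thm-all}). It follows that the answer to Question~(6) is `all of them.' Section~\ref{sec-q} records what remains open.

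\section{Background}\label{sec-bak}

Our general references are \cite{Soare} for computability and \cite{Ros} for linear orders.

\subsection*{Computability notation}
Let $(\varphi_e)_{e\in\Nb}$ list the partial computable functions, and let $W_e=\dom(\varphi_e)$. We assume that $\varphi_{e,s}(n)\da=v$ implies $e,v<s$, and we put
\[
K_{n,s}=\{e:\varphi_{e,s}(n)\da\}.
\]
The \emph{use} of an oracle computation is taken to bound its running time as well as its queries. The pairing function $\la\cdot,\cdot\ra$ is increasing in both arguments, and $\sqsubseteq$ is the initial segment relation on sequences. We write $A\subseteq^*B$ if $A\setminus B$ is finite. An infinite set $C$ is \emph{cohesive} if $C\subseteq^*W_e$ or $C\subseteq^*\Nb\setminus W_e$ for each $e$. Every infinite set has a cohesive subset, and $\Pi_1$ cohesive sets exist by Friedberg's maximal set theorem.

\subsection*{Linear orders}
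An \emph{interval} is a convex set. Two points lie in the same \emph{block} if only finitely many points lie between them. The \emph{shuffle} of a non-empty countable family of orders is obtained by coloring a countable dense order without endpoints by the members of the family, with each color dense, and replacing every point by its color. By the back-and-forth method, the result is unique up to isomorphism. The \emph{degree spectrum} $\dgsp(\mc A)$ is the set of degrees that compute a copy of $\mc A$. We need the following jump inversion theorem only for optimality.

\begin{Theorem}[Frolov~\cite{Fro}, Montalb\'an~\cite{Mon}]\label{thm-inv}
If $Y\geqT0'$ computes a copy of a linear order $\mc A$ together with its successor relation, then $\mc A$ has a presentation $\mc P$ with $\mc P'\leqT Y$.
\end{Theorem}

\subsection*{Cohesive powers and transfer}
Let $C$ be cohesive. Let $M=M_C$ consist of the partial computable functions $\psi$ with $C\subseteq^*\dom(\psi)$, modulo agreement on almost all of $C$. Every computable function extends to $M$ pointwise, and a computable relation holds of $[\psi_1],\dots,[\psi_k]$ if it holds of $\psi_1(n),\dots,\psi_k(n)$ for almost every $n\in C$. The \emph{cohesive power} $\pow\mc A$ of a computable structure $\mc A$ is its interpretation $\mc A^M$ in $M$. We identify $\Nb$ with the classes of the constant functions, which we call \emph{standard}. The order-type of $M$ is $\omega+\zeta\cdot\eta$ \cite[Theorem~4.5]{DHMSSV}.

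A c.e.\ set or a partial computable function is interpreted in $M$ by an existential definition over the computable relations, and a $\Pi_1$ set is interpreted as the complement of a c.e.\ set. If $\Theta$ is a Boolean combination of $\Sigma_1$ formulas, then
\[
M\models\Theta([\psi_1],\dots,[\psi_k])\iff \Theta(\psi_1(n),\dots,\psi_k(n))\text{ for almost every }n\in C.
\]
This form of {\L}o\'s's theorem (see \cite{Dim} and \cite[Theorem~2.7]{DHMSSV}) holds because $C$ decides every c.e.\ condition and because existential witnesses can be found by a partial computable search. Hence every true sentence $\forall\vec v\,\Theta(\vec v)$, and in particular every true $\Pi_2$ sentence, holds in $M$. We refer to these facts as \emph{transfer}.

By transfer, $M$ satisfies induction for computable relations with parameters, and a non-empty bounded set defined by such a relation has a maximum. An \emph{$M$-finite} object is one coded by an element of $M$. An $M$-finite linear order of size $k$ is isomorphic to $[0,k)$, so it has type $\lambda$ if $k$ is non-standard.

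The state of a computable construction at stage $s$ is a computable function of $s$ and of the parameters. We may therefore \emph{run the construction in $M$}, with parameters and stages from $M$. In this context, \emph{eventually} means for all sufficiently large $s\in M$, and \emph{unbounded} means unbounded in $M$. Since $\Sigma_1$ collection fails in $M$, we only ever combine a standard finite number of statements that hold eventually.

A \emph{c.e.\ linear order} is the union of a computable increasing sequence of non-empty finite linear orders on subsets of $\Nb$. If the orders $\mc A_y=\bigcup_s\mc A_{y,s}$ are uniformly c.e., then for $y\in M$ we have $\mc A_y^M=\bigcup_{s\in M}\mc A_{y,s}$. By transfer, interpretation commutes with effective sums; for example, $(\sum_{y\in\Nb}\mc A_y)^M=\sum_{y\in M}\mc A_y^M$ (compare \cite[Theorem~2.7]{GS}). An infinite c.e.\ linear order is computably isomorphic to a computable one, and the isomorphism extends to $M$. It therefore suffices to build c.e.\ copies of $\omega$.

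Throughout, $x$ denotes the class of the identity function. Every element of $M$ is $\varphi_e(x)$ for some standard $e$, which we call a \emph{name} of that element. The set of names is $T_C$, and $T_C$ uniformly decides every c.e.\ relation on $M$ from names of its arguments.

\begin{Definition}
For $y\in M$, let $T_y=\{e\in\Nb:M\models\varphi_e(y)\da\}$, so that $T_x=T_C$. Call $y$ \emph{cofinal} if $\{\varphi_e(y):e\in T_y\}$ is unbounded in $M$. Call $y$ a \emph{generator} if this set contains $x$, or equivalently if it is all of $M$.
\end{Definition}

Generators are cofinal, and cofinal elements are non-standard. Item~(3) below is the familiar reason why $\Nb$ is definable, and collection fails, in models of this kind; see \cite{HW,Shav}.

\begin{Lemma}\label{lem-T}\
\begin{enumerate}[(1)]
\item A single Turing functional computes $0''$ from $T_y$ for all $C$ and all non-standard $y\in M_C$.
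\item If $C$ is $\Delta_2$, then $T_C\eqT0''$.
\item If $y$ is cofinal and $u\in M$, then $K_{y,s}\rst u$ is eventually constant if and only if $u$ is standard.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By transfer, $W_e$ is infinite if and only if $M\models(\exists v>y)(v\in W_e)$.

(2) Both $C\subseteq^*W_e$ and its negation $C\subseteq^*\Nb\setminus W_e$ are $\Sigma_2$ relative to $0'$. Now use (1).

(3) If $u$ is standard, then eventually $K_{y,s}\rst u=T_y\rst u$. This does not need cofinality. If $u$ is non-standard and $s\in M$, choose $e\in T_y$ with $\varphi_e(y)>s$. Then $e<u$, and $e$ enters $K_{y,t}$ at a stage $t>s$.
\end{proof}

\subsection*{Two properties of $\Delta_2$ cohesive sets}

\begin{Lemma}\label{lem-cofinal}
If $C$ is $\Delta_2$, then every non-standard $y\in M$ is cofinal.
\end{Lemma}

\begin{proof}
Suppose that $s>\varphi_e(y)$ for all $e\in T_y$. Then $s$ is non-standard. The halting stage of $\varphi_e(y)$ is itself a partial computable function of $y$, so $K_{y,s}\cap\Nb=T_y$. Let $D$ be the set of $e\in\Nb$ such that $e$ is not a name of an $M$-finite set containing $e$. Then $D\leqT T_C\leqT T_y$ by Lemma~\ref{lem-T}, say $D=\Phi^{T_y}$. The $M$-finite set $d=\{e<s:\Phi_s^{K_{y,s}}(e)=1\}$ satisfies $d\cap\Nb=D$, because each computation $\Phi^{T_y}(e)$ has standard use. If $e$ is a name of $d$, then $e\in D\iff e\notin d\iff e\notin D$, a contradiction.
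\end{proof}

The next lemma is an effective variant of Shafer's theorem that cohesive products over $\Delta_2$ cohesive sets are $\Sigma_1$-recursively saturated~\cite{Sha}.

\begin{Lemma}\label{lem-overspill}
Let $C$ be $\Delta_2$, and let $R(k,n)$ be a c.e.\ relation that is closed downward in $k$. Uniformly in an index for $R$, the oracle $0''$ decides whether $M\models R(k,x)$ for all standard $k$. If so, then $M\models R(k,x)$ for some non-standard $k$.
\end{Lemma}

\begin{proof}
Fix a computable approximation $(C_s)$ to $C$. Let $h(k,s)$ be the least $n\in C_s\cap[k,s]$, if there is one, such that $R(k,n)$ is enumerated by stage $s$. Let $\psi(n)=k$ for the first pair $(k,s)$ found with $h(k,s)=n$. Thus $R(\psi(n),n)$ holds whenever $\psi(n)\da$.

Call $k$ \emph{good} if $R(k,n)$ holds for some $n\in C$ with $n\geq k$. For good $k$, the sequence $h(k,s)$ converges to the least such $n$, so it takes only finitely many values. Every value of $\psi$ on $C$ is good, so $\psi$ is finite-to-one on $C\cap\dom(\psi)$. Hence if $\psi(x)\da$, then $\psi(x)$ is non-standard and $R(\psi(x),x)$ holds, and so $R(k,x)$ holds for all standard $k$. Conversely, suppose that $R(k,x)$ holds for all standard $k$. Then every $k$ is good, and $\lim_sh(k,s)\geq k$ belongs to $C\cap\dom(\psi)$. So this set is infinite, and $\psi(x)\da$. Finally, $T_C\eqT0''$ decides whether $\psi(x)\da$.
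\end{proof}

\section{Converting linear orders into copies of $\omega$}\label{sec-omega}

Given a sequence of infinite constructions, we let the $y$th one advance only when a certain finite part of the halting problem changes. In $\Nb$, each construction stops and leaves a finite order. In $M$, those with large enough index run to completion.

\begin{Theorem}\label{thm-convert}
Let $(\mc A_y:y\in\Nb)$ be uniformly c.e.\ linear orders. There is a computable copy $\mc L$ of $\omega$ with the following property. For each cohesive set $C$, there is an initial segment $I$ of $M$ with $\Nb\subseteq I\neq M$ and
\[
\pow\mc L\;\cong\;\mc O+\sum_{y\in M\setminus I}\mc A_y^M,
\]
where $\mc O\cong\omega$ if $I=\Nb$, and $\mc O\cong\omega+\zeta\cdot\eta$ otherwise. If all non-standard elements of $M$ are cofinal, and in particular if $C$ is $\Delta_2$, then $I=\Nb$.
\end{Theorem}

\begin{proof}
Let $\ell(y)$ be the length of the binary expansion of $y$, and let
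\[
J(y,s)=\{\la e,z\ra<\ell(y):\varphi_{e,s}(z)\da\}.
\]
Let $m(y,s)$ be the least $t$ with $J(y,t)=J(y,s)$. The orders $\mc L_y=\bigcup_s\mc A_{y,m(y,s)}$ are finite, non-empty, and uniformly c.e. Thus $\mc L=\sum_y\mc L_y$ is a c.e.\ copy of $\omega$.

Let $I$ be the set of $y\in M$ for which $J(y,s)$ is eventually constant. This is an initial segment containing $\Nb$. It is closed under doubling, because $J(2y,s)$ involves at most one more computation than $J(y,s)$ does. If $z$ is cofinal and $\la z,z\ra<\ell(y)$, then $y\notin I$ by Lemma~\ref{lem-T}(3). Taking $z=x$ shows that $I\neq M$. If $y$ is non-standard, then so is the greatest $z$ with $\la z,z\ra<\ell(y)$. Together with Lemma~\ref{lem-cofinal}, this proves the last assertion.

If $y\notin I$, then $m(y,s)$ is unbounded, so $\mc L_y^M=\mc A_y^M$. It remains to examine $\mc O=\sum_{y\in I}\mc L_y^M$. If $J(y,s)$ is constant from stage $t$ on, then so is $J(z,s)$ for every $z\leq y$. Hence $\sum_{z\leq y}\mc L_z^M$ is the $M$-finite order $\sum_{z\leq y}\mc A_{z,m(z,t)}$. Counting predecessors therefore maps $\mc O$ isomorphically onto an initial segment of $M$. If $I=\Nb$, this segment is $\Nb$. Otherwise it has no last block, as $I$ is closed under doubling, and so its type is $\omega+\zeta\cdot\eta$.
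\end{proof}

For example, taking every $\mc A_y$ to be $\Qb$ recovers the theorem of \cite{Sha} that a single copy of $\omega$ has power $\omega+\eta$ over all $\Delta_2$ cohesive sets.

\section{A copy of $\omega$ with an optimal Tennenbaum-like property}\label{sec-ten}

We encode information by the sizes of the finite blocks of a shuffle, as do Ash, Jockusch, and Knight~\cite{AJK}. Item~(2) of the following lemma is a variant of their Lemma~2.1, and item~(1) is the corresponding construction in $M$.

\begin{Lemma}\label{lem-shuffle}\
\begin{enumerate}[(1)]
\item Let $S(k,w,p,s)$ be a computable relation. There are uniformly c.e.\ linear orders $\mc D_{p,y}$ such that for all $C$, all $p\in M$, and all non-standard $y\in M$, we have $\mc D_{p,y}^M\cong\Sh(X_p)$, where
\[
X_p=\bigl\{k\in\Nb\setminus\{0\}:\text{for some $w\in M$, the set $\{s\in M:S(k,w,p,s)\}$ is unbounded}\bigr\}.
\]
\item If $X\subseteq\Nb\setminus\{0\}$ is $\Sigma_3$ relative to $Z$, then $Z$ computes a copy of $\Sh(X)$, uniformly in an index for $X$.
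\end{enumerate}
\end{Lemma}

\begin{proof}
(1) At each stage, $\mc D_{p,y}$ is a finite order partitioned into intervals called \emph{cells}. An \emph{idle} cell has $y+1$ points. Every other cell has a \emph{tag} $(k,w)$ with $k\geq1$, and it consists of a \emph{head} of $k$ points followed by a \emph{tail} of $y+1$ points. Begin with one idle cell. At stage $s$, do the following.
\begin{itemize}
\item For each cell whose tag $(k,w)$ satisfies $S(k,w,p,s)$, detach its tail, which becomes an idle cell. Insert a new tail immediately after the head.
\item Then, between any two consecutive cells and at both ends of the order, insert a new idle cell and a new cell of each tag $(k,w)$ with $k,w\leq s$.
\end{itemize}

Run this construction in $M$. A tagged cell either loses its tail unboundedly often or has a last tail. Call the following sets \emph{pieces}: the idle cells; the heads of the tagged cells of the first kind; and the tagged cells of the second kind, with their last tails. The pieces partition $\mc D_{p,y}^M$. Each is an $M$-finite interval, since nothing is inserted into a piece once it is formed.

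As $y$ is non-standard, a piece has type $\lambda$ unless it is a head of standard size $k$, in which case $k\in X_p$. Conversely, for each $k\in X_p$ there is a $w$ such that the head of every cell with tag $(k,w)$ is a piece. Any two distinct pieces eventually lie in distinct cells. Thus idle cells, and cells of any given tag from $M$, are inserted between them, before them, and after them. The pieces therefore form a countable dense order without endpoints in which every type in $X_p\cup\{\lambda\}$ occurs densely. So $\mc D_{p,y}^M\cong\Sh(X_p)$.

(2) Uniformly find a $Z$-computable relation $S$ with $k\in X\iff\exists w\,\exists^\infty s\,S(k,w,s)$. Perform the same construction in $\Nb$, using a fixed computable copy of $\lambda$ for each tail and each idle cell. As $k+\lambda\cong\lambda$, the same verification applies.
\end{proof}

To express facts about $T_p$ in the required form, we use Lachlan's hat trick (see \cite{Soare}). Given a Turing functional $\Phi$, let $S_\Phi(k,p,s)$ be the computable relation that \emph{fails} exactly when $\Phi_s^{K_{p,s}}(k)$ converges with a use $u$ for which $K_{p,s+1}\rst u=K_{p,s}\rst u$.

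\begin{Lemma}\label{lem-hat}
Let $k\in\Nb$ and $p\in M$. If $S_\Phi(k,p,s)$ holds for unboundedly many $s\in M$, then $\Phi^{T_p}(k)\ua$. The converse holds if $p$ is cofinal.
\end{Lemma}

\begin{proof}
If $\Phi^{T_p}(k)\da$ with use $u$, then eventually $K_{p,s}\rst u=T_p\rst u$, so $S_\Phi(k,p,s)$ eventually fails. Now suppose that $p$ is cofinal and that $S_\Phi(k,p,s)$ fails for all $s\geq t$. Let $u\in M$ be the use of the computation at stage $t$. By induction in $M$, this computation persists and $K_{p,s}\rst u=K_{p,t}\rst u$ for all $s\geq t$. By Lemma~\ref{lem-T}(3), $u$ is standard. So the computation is a standard one with oracle $T_p\rst u$, and $\Phi^{T_p}(k)\da$.
\end{proof}

A construction has no access to $x$, so we shuffle together the encodings for all possible parameters $p$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $\Phi$ so that $\Phi^Z(k+1)\da\iff k\in Z'$ for all $Z$ and $k$. Apply Lemma~\ref{lem-shuffle}(1) to the relation $S_\Phi(k,p,s)$, in which $w$ does not appear. Fix a computable $c\colon\Qb\to\Nb$ with every fiber dense, and let $\mc A_y=\sum_{q\in\Qb}\mc D_{c(q),y}$. Let $\mc L$ be given by Theorem~\ref{thm-convert}.

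Let $C$ be cohesive. By transfer, $\Qb^M$ is dense without endpoints, and every $p\in M$ is a value of $c$ on a dense subset of it. So for every non-standard $y$,
\[
\mc A_y^M\cong\mc B,\qquad\text{where }\mc B=\bm\sigma(\{\Sh(X_p):p\in M\}).
\]
A sum of copies of a shuffle over a non-empty countable order is again that shuffle. Thus $\pow\mc L\cong\mc O+\mc B$, where $\mc O$ is $\omega$ or $\omega+\zeta\cdot\eta$. By Lemma~\ref{lem-hat}, $X_x=\{k+1:k\notin T_C'\}$.

Let $\mc P$ be a presentation of $\pow\mc L$. It has an interval of type $\Sh(X_x)$. Fix points $a\prec b$ in different summands of this shuffle. All blocks of $\lambda$ are infinite, so $k\in X_x$ if and only if $\mc P$ has a block of size $k$ inside $(a,b)$. This says that $(a,b)$ contains $k$ consecutive points, the first having no immediate predecessor and the last having no immediate successor. It is a $\Sigma_3$ condition relative to $\mc P$. Hence the complement of $T_C'$ is c.e.\ in $\mc P''$. Both $T_C$ and its complement are many-one reducible to the complement of $T_C'$, so $T_C\leqT\mc P''$. Then $T_C'$ is also c.e.\ in $\mc P''$, and therefore $T_C'\leqT\mc P''$.

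Conversely, suppose that $T_C'\leqT Z''$. For $k\geq1$, we have $k\in X_p$ if and only if $M\models(\exists s>r)\,S_\Phi(k,p,s)$ for every $r\in M$. Quantifying over names shows that $X_p$ is $\Pi_1$ relative to $T_C$, uniformly in a name of $p$. Let $p_0,p_1,\dots$ be the elements named by the members of $T_C$, taken in increasing order. The sets $X_{p_j}$ are uniformly $Z''$-computable, hence uniformly $\Sigma_3$ relative to $Z$. By Lemma~\ref{lem-shuffle}(2), $Z$ uniformly computes copies of the orders $\Sh(X_{p_j})$. So $Z$ computes a copy of $\mc B$, and hence a copy of $\mc O+\mc B$.

The remaining assertions follow from Lemma~\ref{lem-T}.
\end{proof}

No computable linear order does better, over any cohesive set.

\begin{Proposition}\label{prop-opt}
If $\mc A$ is a computable linear order and $C$ is cohesive, then $\pow\mc A$ has a presentation $\mc P$ with $\mc P'\leqT T_C$, and hence with $\mc P''\leqT T_C'$.
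\end{Proposition}

\begin{proof}
Represent each element of $\mc A^M$ by its least name. This presentation and its successor relation are $T_C$-computable, since the successor relation is $\Pi_1$ in $M$. As $T_C\geqT0'$, Theorem~\ref{thm-inv} applies.
\end{proof}

We next find the exact scope of Theorem~\ref{thm-Shafer}.

\begin{Theorem}\label{thm-shuffle}
Let $X\subseteq\Nb\setminus\{0\}$.
\begin{enumerate}[(1)]
\item $X$ is $\Sigma_4$ if and only if some computable copy $\mc L$ of $\omega$ satisfies $\pow\mc L\cong\omega+\Sh(X)$ for all $\Delta_2$ cohesive sets $C$.
\item $X$ is $\Pi_3$ if and only if there is a computable copy of $\omega$ each of whose cohesive powers has type $\omega+\Sh(X)$ or $\omega+\zeta\cdot\eta+\Sh(X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For the forward implications, it suffices to choose $S$ in Lemma~\ref{lem-shuffle}(1) so that $X_y=X$ for all relevant $C$ and all non-standard $y$. We then apply Theorem~\ref{thm-convert} to $\mc A_y=\mc D_{y,y}$.

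Let $X$ be $\Sigma_4$. By Lemma~\ref{lem-T}(1), there is a $\Phi$ such that, for every non-standard $y$, we have $k\in X$ if and only if $\Phi^{T_y}(\la k,i\ra)\ua$ for some $i\in\Nb$. Put
\[
S(k,\la i,r\ra,p,s)\iff S_\Phi(\la k,i\ra,p,s)\ \land\ K_{p,s}\rst i=K_{p,r}\rst i.
\]
Let $C$ be $\Delta_2$, and let $y$ be non-standard, hence cofinal. If $S(k,\la i,r\ra,y,s)$ holds unboundedly often, then the increasing sequence $K_{y,s}\rst i$ is eventually constant. So $i$ is standard, and $k\in X$ by Lemma~\ref{lem-hat}. Conversely, let $i$ witness $k\in X$, and choose $r$ with $K_{y,r}\rst i=T_y\rst i$. Then $\la i,r\ra$ witnesses $k\in X_y$ by the same lemma.

Now let $X$ be $\Pi_3$. Choose $\Phi$ such that $k\in X\iff\Phi^{T_y}(k)\ua$ for every non-standard $y$, and let $S(k,w,p,s)$ be $S_\Phi(k,\la p,w\ra,s)$. Let $C$ be arbitrary, and let $y$ be non-standard. Every $\la y,w\ra$ is non-standard, so $X_y\subseteq X$ by Lemma~\ref{lem-hat}. Since $\la y,x\ra$ is a generator, the witness $w=x$ gives $X\subseteq X_y$.

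For the reverse implications, note that $X$ is the set of sizes of the finite blocks in each order-type mentioned. If $C$ is $\Delta_2$, then $0''$ computes a copy of $\pow\mc L$ with its successor relation, as in the proof of Proposition~\ref{prop-opt}. So this set of sizes is $\Sigma_2$ relative to $0''$. This proves (1).

For (2), we show that for any computable linear order $\mc L$, the set
\[
U=\{k\geq1:\text{some cohesive power of $\mc L$ has a block of size $k$}\}
\]
is $\Pi_3$. Fix $k$. Call $n$ \emph{$e$-good} if $n$ codes consecutive points $a_1\prec\dots\prec a_k$ of $\mc L$ and $\varphi_e(n)$, if defined, is neither the immediate predecessor of $a_1$ nor the immediate successor of $a_k$. This is uniformly a Boolean combination of $\Sigma_1$ conditions. It thus suffices to prove that
\[
k\in U\iff\forall m\,\exists n\,(\forall e<m)(n\text{ is $e$-good}).
\]
A code for a block of size $k$ in $\mc L^M$ is $e$-good in $M$ for all $e$, so the forward direction follows by transfer. For the converse, choose a witness $n_m$ for each $m$. If some $n$ is $e$-good for all $e$, then it codes a block of $\mc L$, and by transfer this is a block of every cohesive power. Otherwise $\{n_m:m\in\Nb\}$ is infinite, and we let $C$ be a cohesive subset of it. Then $x$ is $e$-good in $M_C$ for all standard $e$. Every element of $M_C$ has a name, so $x$ codes a block of size $k$.
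\end{proof}

The second alternative in item~(2) cannot be omitted. For any computable copy $\mc L$ of $\omega$, the codes of the finite initial segments of $\mc L$ form an infinite $\Pi_1$ set. If $C$ is a cohesive subset of it, then $x$ codes an initial segment of $\pow\mc L$ of type $\lambda$, whereas $\omega+\Sh(X)$ has no such initial segment.

\section{The order-types that occur over $\Delta_2$ cohesive sets}\label{sec-delta}

The orders obtained so far are highly homogeneous. To realize other order-types, the construction of $\mc A_y$ must discover which element of $M$ its index $y$ is. We first give a general construction, which is used again in Section~\ref{sec-all}. It is related to the constructions of computable orders $\sum_{q\in\Qb}F(q)$ from limitwise monotonic functions $F$; see \cite{FZ,Har,Kach}.

\begin{Definition}\
\begin{itemize}
\item A $\Pi_1$ set $H$ \emph{isolates} the cohesive set $C$ if every non-standard element of $M$ is a generator and $x$ is the only non-standard element of $H^M$.
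\item A computable $\tau\colon\Nb^2\to\Nb^{<\Nb}$ \emph{reveals} $Y\in\Nb^\Nb$ in $M$ if for each $j\in\Nb$ we eventually have $Y\rst j\sqsubseteq\tau(x,s)$, but no single $s\in M$ satisfies this for all $j\in\Nb$.
\item A \emph{template} computably assigns to each $\rho\in\Nb^{<\Nb}$, $i\in\Nb$, and $q\in\Qb$ a finite linear order $\mc B(\rho,i,q)$ containing the point $0$, so that $\mc B(\rho,i,q)$ is a suborder of $\mc B(\rho',i,q)$ whenever $\rho\sqsubseteq\rho'$. We write $\mc B(Y,i,q)=\bigcup_j\mc B(Y\rst j,i,q)$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{thm-realize}
Let $H$ be a $\Pi_1$ set, let $\tau\colon\Nb^2\to\Nb^{<\Nb}$ be computable, and let $\mc B$ be a template. Assume one of the following.
\begin{enumerate}[(a)]
\item $\mc B(\rho,i,q)$ is an interval of $\mc B(\rho',i,q)$ whenever $\rho\sqsubseteq\rho'$.
\item $\tau(n,s)\sqsubseteq\tau(n,s+1)$ for all $n$ and $s$.
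\end{enumerate}
Then there is a computable copy $\mc L$ of $\omega$ such that, whenever $H$ isolates $C$ and $\tau$ reveals $Y$ in $M_C$,
\[
\pow\mc L\;\cong\;\omega+\sum_{y\in M\setminus\Nb}\ \sum_{q\in\Qb}\mc B(Y,\nu(y),q)
\]
for some function $\nu$ that assigns to each non-standard $y$ a name of $y$.
\end{Theorem}

\begin{proof}
Fix a computable list $q_0,q_1,\dots$ of $\Qb$. We first describe a procedure with parameters $(n,i)$ that may be started at any stage on any finite linear order. The procedure adds points to the order and never removes them.

It maintains a string $\rho$ and \emph{labelings} $E_0,\dots,E_{|\rho|}$. The labeling $E_j$ consists of finitely many disjoint sets of points, called \emph{cells}, with distinct rational labels. A cell with a smaller label lies entirely below a cell with a larger label, and the cell labeled $q$ comes with an isomorphism onto $\mc B(\rho\rst j,i,q)$. Each labeling extends the previous one, and the cells of the last labeling are intervals of the current order. Initially $\rho$ and $E_0$ are empty.

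At stage $s$, replace $\rho$ by its longest common initial segment with $\tau(n,s)$, and discard the labelings of index greater than $j=|\rho|$. The cells of $E_j$ are intervals: under (a) they are subintervals of the cells of any discarded labeling, and under (b) nothing is ever discarded. If $\rho=\tau(n,s)$, end the stage. Otherwise set $\rho=\tau(n,s)\rst(j+1)$, and obtain $E_{j+1}$ from $E_j$ in three steps.
\begin{enumerate}[(i)]
\item For each $e\leq j$ in turn, if $\varphi_{e,s}(n)$ is a point of the order lying in no cell, make it a one-point cell identified with $\{0\}$. Give it the first unused rational label that is consistent with its position.
\item If $q_j$ is not a label, insert a new one-point cell with label $q_j$, identified with $\{0\}$, at a position consistent with the labels.
\item For each label $q$, insert new points so as to extend its cell to an interval identified with $\mc B(\rho,i,q)$, extending the previous identification.
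\end{enumerate}

\begin{Claim*}
Suppose that $\tau$ reveals $Y$ in $M$. Run the procedure in $M$ with parameters $(x,i)$, where $i$ is standard, starting at any stage on any $M$-finite order. The resulting order is isomorphic to $\sum_{q\in\Qb}\mc B(Y,i,q)$.
\end{Claim*}

To see this, let $j\geq1$ be standard. Once the procedure has started and $Y\rst j\sqsubseteq\tau(x,s)$ holds permanently, $Y\rst j\sqsubseteq\rho$ holds permanently after at most $j$ more stages. So there is a final version of $E_j$, created at some stage $t_j\in M$. As it is never discarded, $Y\rst j\sqsubseteq\tau(x,s)$ for all $s\geq t_j$. Since $\tau$ reveals $Y$, the increasing sequence $(t_j)$ is therefore unbounded in $M$.

By induction on $j$, the final $E_j$ has a standard number of cells, its labels are standard, and its cell labeled $q$ is identified with $\mc B(Y\rst j,i,q)$. By (ii), every standard rational is a label of some final $E_j$. Now let $a$ be any point of the resulting order, and let $e$ be a name of $a$. Choose a standard $j\geq e$ such that, before stage $t_{j+1}$, the point $a$ has appeared and $\varphi_e(x)$ has converged. By (i), $a$ lies in a cell of the final $E_{j+1}$. Thus the union of the final labelings $E_j$ for standard $j$ is the required isomorphism. This proves the claim.

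We now build $\mc A_y$. Let $(H_s)$ be a computable decreasing approximation to $H$. At stage $s$, find the least $\la e,i\ra$ such that
\[
\varphi_{e,s}(y)\da\in H_s\qquad\text{and}\qquad\varphi_{i,s}(\varphi_e(y))\da=y.
\]
The \emph{guess} at stage $s$ is $(\varphi_e(y),i)$, or $(0,0)$ if there is no such pair. Starting with a one-point order, run the procedure with the current guess as its parameters. Whenever the guess changes, restart the procedure on the order built so far.

Suppose that $H$ isolates $C$, and let $y$ be non-standard. Since $y$ is a generator, some standard pair $\la e,i\ra$ satisfies $\varphi_e(y)\in H^M$ and $\varphi_i(\varphi_e(y))=y$. Take the least such pair. Each of the finitely many smaller pairs eventually fails the displayed condition, so the guess is eventually $(\varphi_e(y),i)$. The element $\varphi_e(y)$ is non-standard, because $\varphi_i$ maps it to $y$. Hence it equals $x$, and $\nu(y)=i$ is a name of $y$. The claim, applied at the last start of the procedure, gives $\mc A_y^M\cong\sum_q\mc B(Y,\nu(y),q)$. All non-standard elements are cofinal, so Theorem~\ref{thm-convert} finishes the proof.
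\end{proof}

The next lemma is close to the rigidity phenomena studied by Lerman~\cite{Ler} and Shavrukov~\cite{Shav}. We give a direct proof of the form that we need.

\begin{Lemma}\label{lem-Pi1}
Every $\Pi_1$ cohesive set $C$ isolates itself.
\end{Lemma}

\begin{proof}
Let $(C_s)$ be a computable decreasing approximation to $C$. For partial computable $\psi$, consider the c.e.\ set
\[
V_\psi=\{n:\psi(n)\da\ \land\ \exists s\,(C_s\cap(n,\psi(n)]=\emptyset)\}.
\]
We first show that $C\subseteq^*\dom(\psi)$ implies $C\subseteq^*V_\psi$. If not, there is an $n_0\in C$ such that for all $n\in C$ with $n\geq n_0$, the value $\psi(n)$ is defined and bounds the next element of $C$. For $n\geq n_0$, wait until $\psi(n)$ converges or $n$ leaves $C$, and accordingly let $f(n)$ be $\psi(n)$ or $0$. Put $t_0=n_0$ and $t_{j+1}=\max(\{t_j+1\}\cup\{f(n):n_0\leq n\leq t_j\})$. Every interval $(t_j,t_{j+1}]$ meets $C$. So the computable set $\bigcup_j(t_{2j},t_{2j+1}]$ splits $C$, a contradiction.

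It follows that for every $z\in M$ there is an $s\in M$ with $C_s\cap(x,z]=\emptyset$. Let $y$ be non-standard. By Lemma~\ref{lem-cofinal}, we may choose first $z\geq x$, and then such an $s$, among the values of partial computable functions at $y$. Then $x=\max(C_s\cap[0,z])$ is such a value too. So $y$ is a generator.

Certainly $x\in C^M$. Suppose that $y\in C^M$ is non-standard. Taking $z=y$ above gives $y\leq x$. Write $x=\theta(y)$ with $\theta$ partial computable. The set $C\cap\dom(\theta)$ is infinite, since otherwise $y$ would be standard by transfer. Hence $C\subseteq^*V_\theta$, and $y\in V_\theta^M$ by transfer. Thus $C^M\cap(y,x]=\emptyset$, and $y=x$.
\end{proof}

\begin{Theorem}\label{thm-delta}
The following are equivalent for a linear order $\mc A$.
\begin{enumerate}[(1)]
\item $\mc A\cong\pow\mc L$ for some computable copy $\mc L$ of $\omega$ and some $\Delta_2$ cohesive set $C$.
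\item For every $\Pi_1$ cohesive set $C$, there is a computable copy $\mc L$ of $\omega$ with $\mc A\cong\pow\mc L$.
\item $\mc A\cong\omega+\sum_{q\in\Qb}F_q$ for some non-empty intervals $F_q\subseteq\Zb$ such that $\{(q,m):m\in F_q\}$ is $\Sigma_3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item (2) implies (1) because $\Pi_1$ cohesive sets exist.

Assume (1). The presentation of $\mc L^M$ by least names is $0''$-computable, together with its successor relation. Given $a\prec b$ with names $e$ and $i$, let $R(k,n)$ say that $\varphi_e(n)$ and $\varphi_i(n)$ are points of $\mc L$ with at least $k$ points between them. The interval $(a,b)$ is infinite if and only if $R(k,x)$ holds for all standard $k$. By Lemma~\ref{lem-overspill}, $0''$ therefore decides whether $a$ and $b$ are in the same block. If they are not, then $(a,b)$ contains an $M$-finite set of non-standard size, and hence a point in a third block. By transfer, the standard points form an initial block of type $\omega$, and above every point there is an $M$-finite set of size $x$. So the blocks are ordered in type $1+\eta$, as was first shown in \cite{Sha}.

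From each block other than the first, choose the point with the least name. These points form a $0''$-computable dense order without endpoints, so we may $0''$-computably index them in order as $(a_q:q\in\Qb)$. Let $F_q$ be the set of $m\in\Zb$ such that $a_q$ has an $m$th successor, where negative $m$ refer to predecessors. These sets are uniformly c.e.\ in $0''$, which gives (3).

Assume (3), and let $C$ be $\Pi_1$ and cohesive. Translating each $F_q$ by the first element that $0''$ enumerates into it, we may assume that $0\in F_q$. Let $\tau(n,s)$ be the characteristic string of $K_{n,s}$ of length $s$. Then $\tau$ reveals the characteristic function of $T_C$. Indeed, each standard initial segment is eventually correct, whereas a name of $s$ belongs to $T_C\setminus K_{x,s}$.

By Lemma~\ref{lem-overspill}, applied to the relations $\varphi_i(n)\da\geq k$, the oracle $T_C$ decides which names denote non-standard elements. The lexicographic order on $(M\setminus\Nb)\times\Qb$ is dense without endpoints, so $T_C$ computes an isomorphism $\pi$ from it onto $\Qb$. Fix an oracle machine that, with oracle $T_C$, enumerates the triples $(i,q,m)$ such that $i$ names a non-standard $y$ and $m\in F_{\pi(y,q)}$. Let $\mc B(\rho,i,q)$ be the least interval of $\Zb$ containing $0$ and every $m$ for which this machine enumerates $(i,q,m)$ within $|\rho|$ steps with oracle $\rho$. This template satisfies (a). By Lemma~\ref{lem-Pi1} and Theorem~\ref{thm-realize}, some computable copy $\mc L$ of $\omega$ satisfies
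\[
\pow\mc L\;\cong\;\omega+\sum_{y\in M\setminus\Nb}\ \sum_{q\in\Qb}F_{\pi(y,q)}\;\cong\;\mc A.\qedhere
\]
\end{proof}

In \cite{DHMSSV,Sha}, the type $\omega+\bm\sigma(X)$, without $\lambda$, is realized for finite non-empty $X$. We can now say exactly when it occurs. A function is \emph{$0''$-limitwise monotonic} if it is the pointwise limit of a $0''$-computable sequence of functions that is non-decreasing at each argument.

\begin{Corollary}
Let $X\subseteq\Nb\setminus\{0\}$ be non-empty. Then $\omega+\bm\sigma(X)$ is a power of a computable copy of $\omega$ over a $\Delta_2$ cohesive set if and only if $X$ is the range of a $0''$-limitwise monotonic function.
\end{Corollary}

\begin{proof}
If Theorem~\ref{thm-delta}(3) holds of $\omega+\bm\sigma(X)$, then $X$ is the range of $q\mapsto|F_q|$. Conversely, given such a function $f$ with range $X$, take $F_q=[0,f(c(q)))$, where $c\colon\Qb\to\Nb$ is computable with dense fibers.
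\end{proof}

\section{The order-types that occur over arbitrary cohesive sets}\label{sec-all}

To use case (b) of Theorem~\ref{thm-realize}, we need models in which an arbitrary oracle is revealed without mistakes, and so slowly that only a standard amount of it is visible at each stage. We obtain them from a finite injury construction in the style of a pinball machine, followed by the choice of a sufficiently generic path.

\begin{Lemma}\label{lem-slow}
There are a $\Pi_1$ set $H$ and a computable $\tau$, with $\tau(n,s)\sqsubseteq\tau(n,s+1)$ for all $n$ and $s$, that have the following property. For every $Z\in2^\Nb$, there are a cohesive set $C$ and a $Y\in\Nb^\Nb$ such that
\begin{enumerate}[(1)]
\item $H$ isolates $C$;
\item $\tau$ reveals $Y$ in $M_C$;
\item by procedures that do not depend on $Z$, the oracle $Y$ computes $Z$, enumerates $T_C$, and enumerates the names of the non-standard elements of $M_C$.
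\end{enumerate}
\end{Lemma}

\begin{proof}
We use strings over the alphabet consisting of the bits $0,1$ and the letters $\mathsf a_{e,c}$ and $\mathsf b_e$ for $e,c\in\Nb$, all coded by numbers. Every number begins \emph{alive} and located at the empty string. It may be moved from a string to a one-letter extension, and it may be \emph{killed}. Let $\tau(n,s)$ be the location of $n$ at the beginning of stage $s$, and let $H$ be the set of numbers that are never killed.

There is a requirement $R_{\beta,k}$ for each string $\beta$ and each $k\in\Nb$, whose aim is to \emph{hold} a live number at $\beta$. Computably arrange the requirements in a priority order of type $\omega$. Say that $R_{\beta,k}$ \emph{can act with $n$} at stage $s$ if it holds nothing, $n\leq3s$ is alive and is not held by a requirement of higher priority, and the following conditions are met.
\begin{itemize}
\item If $\beta$ is empty, then $n$ is at $\beta$. If $\beta=\alpha\cat\ell$ for a letter $\ell$, then $n$ is at $\alpha$.
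\item If $\beta$ ends in $\mathsf a_{e,c}$, then $\varphi_{e,s}(n)\da=c$.
\item If $\beta$ ends in $\mathsf b_e$, then $\varphi_{e,s}(n)\da$, its value is not held by a requirement of higher priority, and $\varphi_e(n)\neq\varphi_e(m)$ for every $m$ previously moved to $\beta$.
\end{itemize}
At stage $s$, among the first $s$ requirements, the one of highest priority that can act (if any) does so with the least possible $n$. It places $n$ at $\beta$ and holds it. If $\beta$ ends in $\mathsf b_e$ and $\varphi_e(n)\neq n$, then it also kills $\varphi_e(n)$. Any other requirement that held $n$ or the killed number loses it. A requirement can lose a number only through an action of higher priority, so each requirement acts finitely often.

A \emph{resident} of $\alpha$ is a member of $H$ that is at $\alpha$ from some stage on. Call $\alpha$ \emph{rich} if it has infinitely many residents.

\begin{Claim*}
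The empty string is rich. If $\alpha$ is rich, then so are $\alpha\cat0$ and $\alpha\cat1$. If infinitely many residents of $\alpha$ lie in $W_e$, then $\alpha\cat\mathsf b_e$ or some $\alpha\cat\mathsf a_{e,c}$ is rich.
\end{Claim*}

For the last assertion, take $\beta=\alpha\cat\mathsf a_{e,c}$ if $\varphi_e$ has some value $c$ on infinitely many residents of $\alpha$. Otherwise $\varphi_e$ takes infinitely many values on the residents of $\alpha$, and we take $\beta=\alpha\cat\mathsf b_e$. For the other assertions, let $\beta$ be the string in question.

Suppose that $\beta$ is not rich. Numbers held permanently by distinct requirements $R_{\beta,k}$ are distinct residents of $\beta$. So there is an $R=R_{\beta,k}$ that, from some stage on, holds nothing and cannot act, while the requirements of higher priority no longer act and hold a fixed finite set $F$.

If $\beta$ is empty, this is impossible, because at most $2s$ numbers have been moved or killed before stage $s$. If $\beta$ ends in a bit or in $\mathsf a_{e,c}$, then a suitable resident of $\alpha$ outside $F$ eventually allows $R$ to act. Suppose that $\beta$ ends in $\mathsf b_e$. If an $R_{\beta,k'}$ of lower priority acted at a late stage, then $R$ could have acted with the same number. Hence only finitely many numbers $m$ are ever moved to $\beta$. Some resident $n\notin F$ of $\alpha$ has $\varphi_e(n)$ defined, outside $F$, and different from all these $\varphi_e(m)$. This $n$ eventually allows $R$ to act. These contradictions prove the claim.

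Now fix $Z$. Call a string \emph{acceptable} if it is rich and its subsequence of bits is an initial segment of $Z$. We define acceptable strings $\alpha_0\sqsubseteq\alpha_1\sqsubseteq\cdots$, beginning with the empty string. Call $e$ \emph{positive} if some acceptable $\alpha\sqsupseteq\alpha_e$ has infinitely many residents in $W_e$. In that case, let $\gamma$ be a rich extension of such an $\alpha$ by a letter $\mathsf b_e$ or $\mathsf a_{e,c}$. Otherwise let $\gamma=\alpha_e$. Obtain $\alpha_{e+1}$ by appending the next bit of $Z$ to $\gamma$. Let $Y=\bigcup_e\alpha_e$, so that $Z$ is the subsequence of bits of $Y$.

If $e\leq k$ is not positive, then only finitely many residents of $\alpha_k$ lie in $W_e$. Choose a resident $c_k$ of $\alpha_k$ that avoids all these sets $W_e$, and let $C=\{c_k:k\in\Nb\}$. The $c_k$ are distinct, and for each $j$, almost every member of $C$ passes through $Y\rst j$. Thus $C\subseteq^*W_e$ whenever $\mathsf b_e$ or some $\mathsf a_{e,c}$ occurs in $Y$, and in particular whenever $e$ is positive. If $e$ is not positive, then $C\cap W_e$ is finite. So $C$ is cohesive, and $e\in T_C$ if and only if $\mathsf b_e$ or some $\mathsf a_{e,c}$ occurs in $Y$.

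If $\mathsf a_{e,c}$ occurs in $Y$, then $\varphi_e(x)=c$ is standard. Suppose that $Y\rst j$ ends in $\mathsf b_e$, and let $V$ be the c.e.\ set of numbers moved to $Y\rst j$. Then $C\subseteq^*V$, and $\varphi_e$ is one-to-one on $V$, so it has a partial computable left inverse there. Hence $\varphi_e(x)$ is a generator. Moreover, each $n\in V$ satisfies $\varphi_e(n)=n$ or $\varphi_e(n)\notin H$. So $\varphi_e(x)=x$ or $\varphi_e(x)\notin H^M$. Since $C\subseteq H$, this proves (1). It also shows that $e$ names a non-standard element exactly when $\mathsf b_e$ occurs in $Y$, which completes (3).

For (2), transfer shows that for each standard $j$ we eventually have $Y\rst j\sqsubseteq\tau(x,s)$. Given $s\in M$, let $e$ be a name of $s$, and choose $j$ such that $Y\rst j$ ends in $\mathsf b_e$ or some $\mathsf a_{e,c}$. A number $n$ can be moved to $Y\rst j$ only at a stage greater than $\varphi_e(n)$. So $Y\rst j\not\sqsubseteq\tau(n,\varphi_e(n))$ for all $n\in W_e$, and hence $Y\rst j\not\sqsubseteq\tau(x,s)$.
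\end{proof}

\begin{Theorem}\label{thm-all}
There is a computable copy $\mc U$ of $\omega$ such that the following are equivalent for every linear order $\mc A$.
\begin{enumerate}[(1)]
\item $\mc A$ is isomorphic to a cohesive power of some computable copy of $\omega$.
\item $\mc A$ is isomorphic to a cohesive power of $\mc U$.
\item $\mc A\cong\omega+\sum_{q\in\Qb}\mc B_q$ for some non-empty countable linear orders $\mc B_q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item (2) implies (1) trivially. Assume (1), say $\mc A=\mc L^M$. The standard points form an initial segment of type $\omega$. Let $\mc R$ be the remainder, which is non-empty, and let $a\in\mc R$. The set of $b<a$ with $b\prec_{\mc L}a$ is $M$-finite and contains all standard points. So it has type $\lambda$, and $\eta$ embeds into $\mc R$ below $a$. There is an $M$-finite set of size $x$ above $a$, so $\eta$ also embeds into $\mc R$ above $a$.

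We now use Hausdorff's condensation: identify two points of $\mc R$ if $\eta$ does not embed between them. The classes are intervals into which $\eta$ does not embed, and they are densely ordered. By the previous paragraph, there is no first or last class. So the classes are ordered in type $\eta$, which gives (3).

It remains to define $\mc U$ so that (3) implies (2). Take $H$ and $\tau$ from Lemma~\ref{lem-slow}. Any family $(\mc B_q)$ as in (3) may be presented on subsets of $\Nb$ containing $0$ and coded, in a fixed way, by a set $Z$. Let $C$ and $Y$ be given by the lemma for this $Z$. The oracle $Y$ enumerates the names of the non-standard elements. It also compares the elements so named, because it enumerates $T_C$ and each of $<$, $=$, and $>$ is a c.e.\ condition. By the back-and-forth method, $Y$ uniformly computes an isomorphism $\pi\colon(M\setminus\Nb)\times\Qb\to\Qb$. There is therefore a Turing functional $\Gamma$, independent of the family, such that $\Gamma^Y(i,q,m)$ codes the restriction of $\mc B_{\pi(y,q)}$ to $\{0,\dots,m\}$ whenever $i$ names a non-standard $y$.

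Let $\mc B(\rho,i,q)$ be the last term of the longest chain of finite linear orders of the form
\[
\{0\}\subseteq\Gamma^\rho(i,q,0)\subseteq\dots\subseteq\Gamma^\rho(i,q,m-1),\qquad 0\leq m\leq|\rho|,
\]
in which all the computations converge within $|\rho|$ steps. This is a template that does not depend on the family. Let $\mc U$ be given by case (b) of Theorem~\ref{thm-realize}. For every family $(\mc B_q)$ and the corresponding $C$,
\[
\pow\mc U\;\cong\;\omega+\sum_{y\in M\setminus\Nb}\ \sum_{q\in\Qb}\mc B_{\pi(y,q)}\;\cong\;\omega+\sum_{q\in\Qb}\mc B_q.\qedhere
\]
\end{proof}

Taking $\mc B_q=\omega+\omega$ shows that, in contrast with the $\Delta_2$ case, the blocks of a cohesive power of a copy of $\omega$ need not be densely ordered. We also obtain the answer to Question~(6).

\begin{Corollary}
For every countable linear order $\mc A$, there is a cohesive set $C$ with $\dgsp(\pow\mc U)=\dgsp(\mc A)$.
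\end{Corollary}

\begin{proof}
Choose $C$ with $\pow\mc U\cong\omega+\sum_{q\in\Qb}(1+\mc A+1)$. Every copy of $\mc A$ computes a copy of this order. Conversely, every copy of this order has an open interval $(a,b)$ isomorphic to $\mc A$.
\end{proof}

\section{Further questions}\label{sec-q}

In Theorem~\ref{thm-delta} the copy of $\omega$ depends on the cohesive set, and in Theorem~\ref{thm-all} the cohesive set depends on the order-type. We do not have classifications that remove these dependencies.

\begin{FQuestions*}\
\begin{enumerate}[(A)]
\item For which orders $\mc A$ is there a single computable copy $\mc L$ of $\omega$ with $\pow\mc L\cong\mc A$ for all $\Delta_2$ cohesive sets $C$?
\item For a given cohesive set $C$ that is not $\Pi_1$, which order-types are powers over $C$ of computable copies of $\omega$?
\end{enumerate}
\end{FQuestions*}

\end{document}
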